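\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open Problem}

\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\msg}{msg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Symmetries, small alphabets, and odd quantum speedups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
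\maketitle

\begin{abstract}
Ben-David, Childs, Gily\'en, Kretschmer, Podder, and Wang (2020) asked which symmetries rule out large quantum query speedups. Amidi (2026) showed that if the input alphabet may grow, then the optimal exponent relating randomized to quantum query complexity is $2K$, where $K\in\{0,1,\dots,\infty\}$ is a rank determined by the symmetry groups. For strings of bits, the general bounds were $2$ and $2K$. How much of the speedup is due to the alphabet?

We prove that three symbols always attain the exponent $2K$, and that two symbols always attain at least $2K-1$. In particular, the groups that allow super-polynomial speedups are the same over every alphabet, which answers a question of Ben-David et al.

We then determine the Boolean exponent of every family of transitive groups. It is the odd number $2K-1$ when the groups of full rank end in two independent layers of alternating groups, and it is $2K$ otherwise. For example, functions of bits that are symmetric under $S_m\wr S_m$ satisfy $\R(f)=\tO(\Q(f)^3)$, and the exponent $3$ is optimal, whereas three symbols allow exponent $4$.
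\end{abstract}

\tableofcontents

\section{Introduction}

Large quantum speedups need structure in the input, and symmetry takes structure away. Query complexity lets us measure this trade-off. Given a family $\cG$ of permutation groups, we can ask for which $d$ every partial function symmetric under a member of $\cG$ satisfies $\R(f)=O(\Q(f)^d)$, where $\R$ and $\Q$ denote randomized and quantum query complexity.

The answer may depend on the input alphabet. A large alphabet lets each position carry its own name, so that an algorithm can search for the position it wants however the input has been shuffled. A bit has no room for a name. In this work, we determine what speedups remain over small alphabets. We write $d_q(\cG)$ for the optimal exponent over $q$ symbols, and $d_*(\cG)$ for the optimal exponent over all finite alphabets.

\subsection{Prior work}

Aaronson and Ambainis \cite{AA14} and Chailloux \cite{Cha19} proved that full permutation symmetry allows only polynomial speedups. Ben-David, Childs, Gily\'en, Kretschmer, Podder, and Wang \cite{BCG20} extended this to $p$-uniform hypergraph properties, with exponent $3p$. They classified the primitive groups that allow super-polynomial speedups and conjectured a classification for all groups. Their speedup for groups with a small base uses more symbols than there are positions, and they asked whether bits would suffice.

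Huang, Li, Ye, and Zheng \cite{HLYZ26} lowered the hypergraph exponent to $2p$, using the analysis of compressed permutation oracles by Carolan and Majenz \cite{CM26}. They also showed that $2p$ is optimal, already over bits.

The closest work to ours is that of Amidi \cite{Ami26}, who proved that $d_*(\cG)=2K$ for every family. Here the \emph{rank} $K$ counts the freely varying ``letters'' needed to specify a position. It is $p$ for $p$-uniform hypergraphs and $k$ for the leaves of a wide tree of depth $k$, and it is infinite when super-polynomial speedups exist. Amidi's lower bound against adaptive randomized algorithms uses growing alphabets. Over bits he obtains the exponent $2K$ only against nonadaptive algorithms, and for $1\le K<\infty$ he records the bounds
\[
2\le d_2(\cG)\le 2K .
\]

\subsection{Our contributions}

Our first result reduces this range to at most two values for every family of groups, and determines the exponent over every larger alphabet.

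\begin{theorem}[Informal version of Theorem~\ref{thm:all}]
Every family $\cG$ of rank $K$ satisfies $d_q(\cG)=2K$ for all $q\ge3$, and $2K-1\le d_2(\cG)\le 2K$. If $K=\infty$, there are super-polynomial speedups over bits.
\end{theorem}

The last sentence answers the question of \cite{BCG20} about alphabets. The loss of one power is real, and for transitive groups we can say exactly when it happens. Call a group \emph{nested} if its positions form large blocks, and its blocks form large superblocks, in such a way that each block and each superblock can be rearranged while all the others stay in place (Definition~\ref{def:nested}).

\begin{theorem}[Informal version of Theorem~\ref{thm:transitive}]
Let $\cG$ be a family of transitive groups of finite rank $K$. If its groups of full rank are nested, then $d_2(\cG)=2K-1$, and every symmetric function of bits satisfies $\R(f)=\tO(\Q(f)^{2K-1})$. Otherwise, $d_2(\cG)=2K$.
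\end{theorem}

For instance, the symmetries of a wide tree of depth $k\ge2$ have Boolean exponent $2k-1$. Thus the even powers of \cite{Ami26} persist down to three symbols, while over bits every odd integer from $3$ on also occurs. For intransitive families, we do not give a general rule that decides between $2K-1$ and $2K$.

\subsection{Techniques}

The group $S_m\wr S_m$ already shows the main ideas. Its input consists of $m$ blocks of $m$ bits, and all that matters is the multiset of densities of the blocks.

\subsubsection{Densities as addresses}

Let the densities lie near $t$ equally spaced values. We use the value as the name of a block, and store one data bit in a shift of size about $1/t$. Checking a name exactly costs $t$ quantum queries, so a direct search for a given name costs $t^{3/2}$. However, a name at distance $\Delta$ from the target can be rejected after only $t/\Delta$ queries. Variable-time search therefore costs about $(\sum_\Delta (t/\Delta)^2)^{1/2}=O(t)$. A classical algorithm needs about $t^2$ queries for each of the $t$ data bits. Storing an instance of Forrelation in these bits gives a nearly cubic separation.

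With three symbols, a density is a point in a plane. There are then $t^2$ names, the search still costs $\tO(t)$, and the separation is nearly quartic.

\subsubsection{Simulation by repeated resampling}

To simulate $T$ quantum queries, we learn the densities from coarse to fine. At precision $\delta$, we sort the blocks into $O(1/\delta)$ bins and keep only about $(T\delta)^3$ random representatives of each bin. An adversary argument shows that the quantum algorithm does not notice. Refining one representative costs about $1/\delta^2$ queries, so every scale costs about $\delta^{-1}(T\delta)^3\delta^{-2}=T^3$.

\subsubsection{Classification of transitive groups}

For a general group, the upper levels of a chain of block systems can always be given cheap names. Only the last two large levels can be short of room. We show that if these two levels are not nested, then either they carry the structure of a hypergraph or the blocks have a second density available. Both possibilities restore the missing power.

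\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:upper} gives the simulation for nested groups, and Section~\ref{sec:lower} constructs the speedups. Section~\ref{sec:classify} shows that these two sections cover all cases, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Query complexity}

We consider partial functions $f$ from $\Sigma^X$ to $\{0,1\}$, where $X$ is a finite set of \emph{positions}. Both $\R(f)$ and $\Q(f)$ refer to worst-case error $1/3$.

\begin{fact}[\cite{BS21,SSW21}]\label{fct:forr}
For every $\eps>0$ there are partial functions $F$ on $N$ bits with $\Q(F)=O_\eps(1)$ and $\R(F)=\Omega_\eps(N^{1-\eps})$.
\end{fact}

Grover search finds a marked item among $n$ with $O(\sqrt n)$ queries \cite{Gro96}. Amplitude estimation finds the fraction of marked items to within $\delta$ with $O(1/\delta)$ queries \cite{BHMT02}. We also use variable-time amplitude amplification.

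\begin{fact}[\cite{Amb12,CGJ19}]\label{fct:vt}
Suppose a quantum algorithm runs in stages and may halt with failure after each stage. Suppose it makes at most $T_{\max}$ queries, its number of queries has mean square at most $T_2^2$, and it reports success with probability at least $p$. Then with
$O\bigl((T_{\max}+T_2/\sqrt p)\,\mathrm{polylog}(T_{\max}/p)\bigr)$
queries one can, with probability $0.99$, sample its output conditioned on success.
\end{fact}

\subsection{Permutation groups}

We write $G_D$ for the setwise stabilizer of $D$. An action on a set $\Delta$ is \emph{giant} if $|\Delta|\ge7$ and the induced group contains $\Alt(\Delta)$. We use the standard facts that, for $n\ge7$, the group $A_n$ is simple, has no proper subgroup of index less than $n$, and has automorphism group $S_n$ \cite{DM96}.

\begin{lemma}\label{lem:giant}
Let $L$ act as a giant on $\Delta$.
\begin{enumerate}[label=(\alph*),noitemsep]
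\item A normal subgroup of $L$ acts on $\Delta$ trivially or as a giant.
\item If several normal subgroups act on $\Delta$ as giants, so does their intersection.
\item If $L$ also acts as a giant on $\Delta'$, and its kernel on $\Delta'$ is trivial on $\Delta$, then there is a unique $L$-equivariant bijection $\Delta'\to\Delta$.
\item If $L$ has pairwise non-isomorphic giant actions on $\Delta_1,\dots,\Delta_n$, then the group it induces on their disjoint union contains $\prod_i\Alt(\Delta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from simplicity. Part (b) holds because $[R,R']\le R\cap R'$ for normal subgroups, and $\Alt(\Delta)$ is perfect. In (c), the group induced on $\Delta$ is a nonabelian quotient of the group induced on $\Delta'$. The quotient map is therefore an isomorphism, and it is induced by a bijection. This bijection is unique because $\Alt(\Delta)$ has trivial centralizer. In (d), the kernel on $\Delta_j$ is giant on $\Delta_i$ for $j\neq i$, by (a) and (c). Now apply (b).
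\end{proof}

A \emph{chain} for $G$ is a maximal chain of block systems on one orbit, running from the whole orbit at the top to the singletons at the bottom. The \emph{children} of a block $D$ are the blocks of the next system that lie in $D$. The group $G_D$ induces a primitive group on them, called the \emph{factor} at $D$.

\begin{definition}[Cameron group]
A primitive group is a \emph{Cameron group} of \emph{width} $m$ and \emph{weight} $\ell p$, where $1\le p\le m/2$, if it arises as follows. It acts on a set of \emph{letters}, preserving a partition into $\ell$ rows of size $m$. It contains the product of the alternating groups of the rows. Its domain consists of the sets with $p$ letters from each row.
\end{definition}

For $m\ge7$ the parameters are determined by the group, and weight one means a giant. When the stabilizer of a block acts on a set of letters, we attach a copy of that set to every translate of the block, so that $G$ acts on the union of the copies.

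\begin{definition}[Rank]
A nonempty family $\cG$ has \emph{bounded type} if, for some $C$, every member has at most $C$ orbits, every chain has at most $C$ factors, and every factor has degree at most $C$ or is a Cameron group of weight at most $C$.

The \emph{$M$-rank} of a chain is the total weight of its Cameron factors of width at least $M$. Let $\rk_M(G)$ be the largest $M$-rank of a chain for $G$. The \emph{rank} of $\cG$ is
\[
K=\lim_{M\to\infty}\ \max_{G\in\cG}\ \rk_M(G)
\]
if $\cG$ has bounded type, and $K=\infty$ otherwise.
\end{definition}

The maxima are non-increasing integers, so they equal $K$ for all $M\ge M_0$, where $M_0$ depends on $\cG$.

\subsection{Symmetric functions}

A function $f$ is \emph{symmetric} under $G$ if its domain and its value are preserved by $x\mapsto x\circ g$ for all $g\in G$. Let $d_q(\cG)$ be the infimum of all $d\ge0$ such that $\R(f)=O((1+\Q(f))^d)$ for all $f$ over $q$ symbols that are symmetric under a member of $\cG$. Define $d_*(\cG)$ in the same way over all finite alphabets.

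\begin{theorem}[{Amidi \cite[Theorem 1]{Ami26}}]\label{thm:amidi}
If $\cG$ has finite rank $K$, then $\R(f)=O((1+\Q(f))^{2K})$ for every $f$ symmetric under a member of $\cG$. The constant depends on $\cG$ but not on the alphabet.\footnote{Amidi states the condition on factors $P$ of degree $n$ as $\log|P|\ge cn^\eta$, which bounded type implies. His $K$ is the limit defined above; see \cite[Appendix A.1]{Ami26}.}
\end{theorem}

We use this theorem only for upper bounds. For lower bounds, recall from \cite[Section 5.2]{BCG20} that a function symmetric under the action of $G$ on an orbit, on a block system, or on the children of a block gives a function symmetric under $G$. This is done by repeating and padding symbols, so the alphabet and the query complexities do not change.

\section{Nested permutation groups}\label{sec:upper}

In this section we show that two independent giant layers at the bottom of a group cost a classical algorithm three powers of $\Q(f)$ rather than four.

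\begin{definition}[Nested groups]\label{def:nested}
Let $M\ge7$. A transitive group $G$ is \emph{$M$-nested} if it has a system $\cB$ of \emph{blocks} of size $b\ge M$, and a block system $\cS$ of \emph{superblocks}, each superblock $S$ being the union of a set $\cB_S$ of $a\ge M$ blocks, such that:
\begin{enumerate}[label=(N\arabic*),noitemsep]
\item $G$ contains $\prod_{B\in\cB}\Alt(B)$;
\item the group induced by $G$ on $\cB$ contains $\prod_{S\in\cS}\Alt(\cB_S)$.
\end{enumerate}
We allow $|\cS|=1$. A family of transitive groups of finite rank $K$ is \emph{nested} if, for all sufficiently large $M$, every member with $\rk_M(G)=K$ is $M$-nested.
\end{definition}

An $M$-nested group has $\rk_M(G)\ge2$, so a nested family has $K\ge2$.

\begin{theorem}\label{thm:upper}
Let $\cG$ be a nested family of rank $K$. Every function $f$ of bits that is symmetric under a member of $\cG$ satisfies $\R(f)=O(T^{2K-1}\log^9T)$, where $T=\Q(f)+2$.
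\end{theorem}

\subsection{Hardness of distinguishing histograms}

The \emph{weight} of a block of a string is its number of ones. A weight $v\in\{0,\dots,b\}$ has \emph{angle} $\theta_v=\arcsin\sqrt{v/b}$.

The next lemma says that the difficulty of telling two weights apart multiplies the difficulty of telling two histograms apart. Its proof uses the adversary method \cite{Amb02}. The two factors separately are familiar from approximate counting \cite{NW99} and from distinguishing distributions \cite{Bel19}.

\begin{lemma}\label{lem:hist}
Partition the blocks into bins. For each bin, consisting of $n$ blocks, fix two histograms $(n_v)$ and $(n'_v)$ of weights, each with total $n$. Form a string $x$ by arranging the first histogram uniformly in each bin and then filling each block with a uniform string of its weight, independently. Form $x'$ in the same way from the second histograms.

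Suppose that in each bin the angles of all occurring weights lie in an interval of some length $\delta$, and that one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $n=1$ and $\delta\le\xi$;
\item for some $h\in(0,1]$ with $h\delta\le\xi$, at most $h^2n$ weights occur, and
\[
\sum_v\frac{(n_v-n'_v)^2}{\max(n_v,n'_v)}\le h^2n .
\]
\end{enumerate}
Then the average acceptance probabilities of a $T$-query quantum algorithm on $x$ and on $x'$ differ by at most $9\sqrt{\xi T}$.
\end{lemma}

\begin{proof}
We couple $x$ and $x'$ independently in each bin, taking $h=1$ in case (i). Put
\[
c_v=\lfloor(1-h)\min(n_v,n'_v)\rfloor,\qquad y_v=n_v-c_v,\qquad y'_v=n'_v-c_v,
\]
and let $y=\sum_vy_v=\sum_vy'_v\ge hn$. For each $v$, let $c_v$ uniformly chosen blocks \emph{stay}: each holds the same uniform string of weight $v$ in $x$ and $x'$. The other $y$ blocks \emph{move}. They receive a uniform arrangement of $(y_v)$ in $x$ and an independent uniform arrangement of $(y'_v)$ in $x'$. A block that moves from $v$ to $v'$ receives a uniform pair of strings with these weights, subject to the support of one containing the support of the other. The marginals are as required.

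Fix a position $i$ in a block $B$. We claim that for all nonnegative functions $\phi$ and $\psi$,
\begin{equation}\label{eq:coupling}
\E\bigl[\mathbf 1_{x_i\ne x'_i}\,\phi(x)\psi(x')\bigr]\le 18\xi\sqrt{\E\phi(x)^2\;\E\psi(x')^2}.
\end{equation}
Let $A_{vv'}$ be the event that $B$ moves from $v$ to $v'$ and $x_i\neq x'_i$. Suppose $v<v'$. If $B$ has weight $v$ in $x$ and weight $v'$ in $x'$, then
\[
\Pr[A_{vv'}\mid x]\le\frac{y_v}{n_v}\cdot\frac{y'_{v'}}{y}\cdot\frac{v'-v}{b-v},
\qquad
\Pr[A_{vv'}\mid x']\le\frac{y'_{v'}}{n'_{v'}}\cdot\frac{y_v}{y}\cdot\frac{v'-v}{v'} .
\]
Moreover,
\[
\frac{v'-v}{\sqrt{v'(b-v)}}
=\frac{\sin(\theta_{v'}-\theta_v)\sin(\theta_{v'}+\theta_v)}{\sin\theta_{v'}\cos\theta_v}\le2\delta .
\]
The case $v>v'$ is symmetric, and $A_{vv}$ is empty. Let $\phi_v^2$ be the contribution to $\E\phi(x)^2$ of the strings in which $B$ has weight $v$, and define $\psi_{v'}$ likewise. By Cauchy--Schwarz,
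\[
\E\bigl[\mathbf 1_{A_{vv'}}\phi(x)\psi(x')\bigr]\le\frac{2\delta}{y}\cdot\frac{y_v\phi_v}{\sqrt{n_v}}\cdot\frac{y'_{v'}\psi_{v'}}{\sqrt{n'_{v'}}} .
\]
Summing and applying Cauchy--Schwarz again gives \eqref{eq:coupling} with $18\xi$ replaced by
\[
\frac{2\delta}{y}\Bigl(\sum_v\frac{y_v^2}{n_v}\Bigr)^{1/2}\Bigl(\sum_v\frac{y_v'^{\,2}}{n'_v}\Bigr)^{1/2}.
\]
In case (i) this is $2\delta$. In case (ii) we have $y_v\le\max(n_v-n'_v,0)+hn_v+1$, so $\sum_vy_v^2/n_v\le 9h^2n$. The same holds for the other sum. The constant is then at most $18h\delta$, which proves \eqref{eq:coupling}.

Let $\Psi_x$ be the purified state of the algorithm before a query, and let $\Pi_i$ project onto querying $i$. The query changes $\E\langle\Psi_x|\Psi_{x'}\rangle$ by at most
\[
2\sum_i\E\bigl[\mathbf 1_{x_i\ne x'_i}\|\Pi_i\Psi_x\|\,\|\Pi_i\Psi_{x'}\|\bigr]\le36\xi,
\]
by \eqref{eq:coupling} and Cauchy--Schwarz over $i$. The final states thus satisfy $\E\|\Psi_x-\Psi_{x'}\|^2\le72\xi T$. The acceptance probabilities differ by at most $\E\|\Psi_x-\Psi_{x'}\|\le9\sqrt{\xi T}$.
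\end{proof}

\subsection{Sketching a superblock}

Let $G$ be $M$-nested. Take a quantum algorithm with $T\ge2$ queries to bits that begins by permuting its input with a uniform element of $G$. By (N1), its acceptance probability depends only on the array $w$ of block weights. We denote it by $P(w)$.

\begin{lemma}\label{lem:sketch}
For every constant $c$, there is a randomized procedure that makes $O(T^3\log^9T)$ queries to one superblock $S$ and outputs a list of weights indexed by $\cB_S$. With probability at least $1-T^{-c}$ its run is \emph{good}, in the following sense. If $w^*$ is obtained from the true array $w$ by replacing the lists of any set of superblocks by outputs of good runs on them, then $|P(w^*)-P(w)|\le1/10$.
\end{lemma}

\begin{proof}
Let $J\ge1$ be least such that $18(J+3)\sqrt{T2^{-J}}\le1/10$. Put $\Lambda=2^J=O(T\log^2T)$ and $\eta=1/\Lambda$. Let $L$ be a large integer multiple of $J$, depending on $c$. By the Chernoff bound, $O(L/\delta^2)$ random queries estimate the angle of a block to within $\delta$, with failure probability $e^{-\Omega(L)}$.

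If $a<2T+2$, estimate every angle to within $\eta$ and output the weights whose angles are nearest to the estimates. Call the run good if all estimates are accurate. Then every angle changes by at most $2\eta$, and Lemma~\ref{lem:hist} with single-block bins proves the claim.

Now let $a\ge2T+2$. The function $P$ is a sum of terms that each depend on at most $2T$ weights \cite{BBC01}. Since $\Alt(\cB_S)$ is $2T$-transitive, averaging $P$ over it is the same as averaging over all permutations of $\cB_S$. By (N2), $P$ therefore depends only on the multiset of weights in each superblock.

\emph{The procedure.} Maintain a multiset of $a$ blocks, initially $\cB_S$. For $j=0,\dots,J$, put $\delta_j=2^{1-j}$ and $r_j=20L(\delta_j\Lambda)^3$, and do the following.
\begin{enumerate}[noitemsep]
\item Estimate the angle of each distinct block in the multiset to within $\delta_j$. For $j=0$, use the estimate $0$ and make no queries.
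\item Cut $[0,\pi/2]$ into intervals of length $\delta_j$, and split the multiset into bins according to the interval containing the estimate.
\item In each bin of size $n>r_j$, draw $r_j$ independent uniform members. Replace the bin by these draws, with multiplicities $\lfloor n/r_j\rfloor$ or $\lceil n/r_j\rceil$ that are fixed in advance and sum to $n$.
\end{enumerate}
Finally, estimate each remaining distinct block to within $\eta$, and output the nearest weights with their multiplicities, in any order.

After stage $j$ there are $O(r_j/\delta_j)$ distinct blocks. The next round of estimates costs $O(r_jL/\delta_j^3)=O(L^2\Lambda^3)$. The total cost is $O(JL^2\Lambda^3)=O(T^3\log^9T)$.

\emph{Good runs.} For the analysis only, cut $[0,\pi/2]$ into intervals of length $\eta$, and round all weights with angles in the same interval to one of them. Suppose the estimates at stage $j$ are accurate. Then the rounded angles in a bin lie in an interval of length $3\delta_j+2\eta\le4\delta_j$, so there are at most $5\delta_j\Lambda$ of them.

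Let $(n_v)$ and $(n'_v)$ be the histograms of rounded weights in a bin before and after resampling, and put $u=nL/r_j$. Each $n'_v$ has mean $n_v$ and is a sum of independent terms in $[0,2n/r_j]$. By Bernstein's inequality,
\[
|n'_v-n_v|\le\sqrt{un_v}+u
\]
except with probability $e^{-\Omega(L)}$. Call the run good if all estimates are accurate and all these inequalities hold. There are only $\mathrm{poly}(\Lambda,L)$ conditions, so a run is good with probability at least $1-T^{-c}$.

In a good run, $(n_v-n'_v)^2/\max(n_v,n'_v)\le4u$, as one sees by treating $n_v\ge u$ and $n_v<u$ separately. Put $h=1/(\delta_j\Lambda)$. Then the sum over $v$ is at most $20u\delta_j\Lambda=h^2n$, and the number of rounded weights is at most $5\delta_j\Lambda\le h^2n$. Hence the bin satisfies condition (ii) of Lemma~\ref{lem:hist} with $\xi=4\eta$.

We can now pass from $w$ to $w^*$ in $J+3$ steps, working in all the replaced superblocks at once. The first step rounds the weights. The next $J+1$ steps carry out the resampling stages. The last step replaces the rounded weights by the output, changing each angle by at most $3\eta$. In every step, blocks that are not resampled form single-block bins. By Lemma~\ref{lem:hist}, each step changes $P$ by at most $18\sqrt{\eta T}$, so the total change is at most $1/10$.
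\end{proof}

\subsection{The simulation}

With one superblock, Lemma~\ref{lem:sketch} is already a classical algorithm. In general, Theorem~\ref{thm:amidi} tells us which superblocks to sketch.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $M\ge M_0$ large enough for Definition~\ref{def:nested}. The members with $\rk_M(G)<K$ form a family of rank at most $K-1$, and Theorem~\ref{thm:amidi} handles them. So let $G$ be $M$-nested. Take an algorithm for $f$ with error $1/10$ and $O(T)$ queries, symmetrize it, and define $P$ as above.

Order the blocks of each superblock. Let $H$ consist of the permutations of $\cB$ induced by $G$ that send $i$th blocks to $i$th blocks for every $i\ge4$. Let $X'$ consist of the first three blocks of all superblocks. We keep three blocks because (N2) supplies only even permutations. By (N2), $H$ induces the same group on $\cS$ as $G$ does, and it contains the $3$-cycles on each triple in $X'$.

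These $3$-cycles force every block system of $H$ on $X'$, other than the singletons, to consist of unions of triples. So a chain for $H$ on $X'$ is a chain for $G$ on $\cS$, followed by a factor of degree $3$. A chain for $G$ on $\cS$ also extends to a chain for $G$ by two giant factors of width at least $M$. Its $M$-rank is therefore at most $K-2$. Thus the actions of the groups $H$ on $X'$ form a family of rank at most $K-2$.

Encode an array $w$ as a string $\hat w$ on $X'$. The symbol at $B$ consists of $w_B$ and the ordered list of weights of blocks $4,\dots,a$ of its superblock. Set $\hat f(\hat w)=1$ if $P(w)\ge0.8$, and $\hat f(\hat w)=0$ if $P(w)\le0.2$. This function is symmetric under $H$. Also $\Q(\hat f)=O(T)$, since we can run our algorithm on the string with blocks $1^{w_B}0^{b-w_B}$. By Theorem~\ref{thm:amidi}, $\hat f$ has a randomized algorithm with error $1/10$ and $O(T^{2K-4})$ queries.

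Run this algorithm. When it first queries a superblock, sketch that superblock, and answer all queries to it from the sketch. For the analysis, imagine that all superblocks were sketched independently in advance. Let $w^*$ consist of the outputs of the good runs, with the true lists in place of the others. Lemma~\ref{lem:sketch} gives $\hat f(\hat w^*)=f(x)$. Our execution agrees with the execution on $\hat w^*$ unless it meets a bad run, which has probability at most $1/10$ for large $c$. The total error is at most $1/5$, and the cost is $O(T^{2K-4}\cdot T^3\log^9T)$.
\end{proof}

\section{Showing permutation groups allow speedups}\label{sec:lower}

We now construct symmetric functions over two and three symbols. Until Section~\ref{sec:base}, $G$ is transitive and has a fixed chain with at most $C$ factors. Each factor is either \emph{small}, meaning of degree at most $C$, or \emph{large}, meaning a Cameron group of weight at most $C$ and width at least $M$.

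We treat $C$ as a constant and take $M\ge s^3$, where $s$ is a large power of two. The notation $\tO$ hides powers of $\log s$, and $L=\log_2^2s$. ``With high probability'' (w.h.p.) means with probability $1-s^{-\omega(1)}$, so we may take union bounds over $\mathrm{poly}(s)$ events. All finite sets are ordered arbitrarily.

\subsection{Symmetric memories}

\begin{definition}[Memory]
A \emph{memory} for $G$ with $n$ cells and bias $\gamma\in(0,1/2)$, where $\sqrt s\le n\le s^{O(1)}$, is a family of $G$-invariant input distributions $\mu_z$, indexed by $z\in\{0,1\}^n$, with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item For each cell $j$ there is a quantum algorithm with $\tO(\sqrt s)$ queries such that for every $z$, w.h.p.\ over $x\sim\mu_z$, it outputs $z_j$ with probability at least $2/3$.
\item One can sample $\mu_z$ by first making random choices that do not depend on $z$, and then generating the entries independently. Each entry depends on $z$ only through at most one fresh toss of one of $n$ coins, where coin $j$ shows $1$ with probability $1/2+\gamma z_j$.
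\end{enumerate}
The \emph{capacity} of the memory is $n/\gamma^2$.
\end{definition}

\begin{lemma}\label{lem:memory}
Suppose that for arbitrarily large $s$, some member of $\cG$ has a memory over $q$ symbols of capacity $\Omega(s^e)$, with implicit constants independent of $s$. Then $d_q(\cG)\ge2e$.
\end{lemma}

\begin{proof}
We hide each data bit as a parity, as in the composition theorem of Anshu et al.\ \cite{AGJ17}. Let $\tau=\lceil\log_2(100n)\rceil$, and take $F$ from Fact~\ref{fct:forr} on $N=\lfloor n/\tau\rfloor$ bits. Form $N$ disjoint groups of $\tau$ cells. Given $y$ in the domain of $F$, choose $z$ uniformly subject to group $i$ having parity $y_i$ for every $i$, and draw $x\sim\mu_z$.

By (M1) and error reduction, a quantum algorithm with $\tO(\sqrt s)$ queries computes $F(y)$ with average error at most $1/300$. Since the distribution is invariant, this remains true if it first applies a uniform element of $G$. Let $f(x)$ be the likelier output of the symmetrized algorithm, defined whenever that output has probability at least $2/3$. Then $f$ is symmetric and $\Q(f)=\tO(\sqrt s)$. By Markov's inequality, for every $y$, the value $f(x)$ is defined and equals $F(y)$ with probability at least $0.99$.

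Choose an integer $h\ge0$ with $h+1=\Omega(\gamma^{-2})$ such that the laws $\nu_0,\nu_1$ of $h$ tosses of a coin, for $z_j=0$ and $z_j=1$, satisfy $\|\nu_0-\nu_1\|_1\le1$. Consider the first $h$ tosses of all coins in group $i$. Their laws for $y_i=0$ and $y_i=1$ differ by $2^{1-\tau}(\nu_0-\nu_1)^{\otimes\tau}$, so their total variation distance is at most $2^{-\tau}$.

Take a randomized algorithm for $f$ with error $1/100$ and $O(\R(f))$ queries. We simulate it using (M2), drawing the first $h$ tosses of every coin as if $y=0^N$. When it needs a further toss in group $i$, we query $y_i$ and sample the cells of that group conditioned on $y_i$ and on the tosses already drawn. The simulation errs by at most $N2^{-\tau}\le1/100$ in total variation. It computes $F$ with $O(\R(f)/(h+1))$ queries. Hence
\[
\R(f)=\Omega(\gamma^{-2}N^{1-\eps})=\Omega(s^en^{-\eps}/\log s).
\]
Since $n\le s^{O(1)}$ and $\eps$ is arbitrary, $d_q(\cG)\ge2e$.
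\end{proof}

\subsection{Addressing the upper levels}

Choose one block system in the chain, possibly the top one, and call its members \emph{units}. Let $k$ be the total weight of the large factors at blocks strictly above a unit. Give each letter of these factors an independent uniform color in $[s]$. A child of a block with a large factor is a set of letters, so it has a multiset of colors. The \emph{address} of a unit lists these multisets along its path from the top. There are $\Theta(s^k)$ possible addresses, which we encode as bit strings of one length $O(\log s)$.

The constructions below include this coloring among their initial random choices. All their random choices are independent and identically distributed over sets on which $G$ acts, and all their rules are equivariant. Their distributions are therefore $G$-invariant.

\begin{lemma}\label{lem:address}
Suppose that the address of any given unit can be read, correctly w.h.p., by a deterministic algorithm with $\tO(1)$ queries. Then w.h.p.\ over the input, a quantum algorithm with $\tO(\sqrt s)$ queries finds a unit with any prescribed address with probability $0.99$. This unit belongs to a fixed set of $\mathrm{poly}(s)$ units.
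\end{lemma}

\begin{proof}
Descend the chain. At a small factor, take the first child. At a large factor, use only the first $sL$ letters of each row. Only $\mathrm{poly}(s)$ blocks can be reached in this way. So w.h.p.\ every color occurs more than $C$ times in each of these partial rows, and all addresses that we might read are correct.

We can learn the multiset of a child from the address of its first unit. Start with any child. If its multiset is not the target, one of its letters has a color in surplus. Replacing that letter by a suitable letter of the same row increases the overlap with the target. Grover search among the $O(sL)$ single replacements finds such an improvement, and at most $C$ improvements are needed.
\end{proof}

To prove (M1), it now suffices to show how to read the address of a given unit, and how to read the cells stored in a given unit.

\subsection{Memories from hypergraphs}

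Huang et al.\ \cite{HLYZ26} write the names of vertices into the edges of a hypergraph. We use a randomized version of this idea, which also records the address of the unit.

\begin{proposition}\label{prop:hyper}
Suppose the stabilizer of a unit $U$ acts on a set of letters and preserves a partition into $\ell$ rows, each of size at least $M$. Call a set with $p$ letters from each row an \emph{edge}, and let $r=\ell p$ satisfy $2\le r\le C$. Suppose there is an equivariant map from the positions of $U$ onto the edges.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $G$ has a Boolean memory of capacity $\Omega(s^{k+r})$.
\item If every edge has at least $M$ preimages, $G$ has a Boolean memory of capacity $\Omega(s^{k+r+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each letter $w$ a uniform color in $\{0,1\}^{\log_2s}$. Its message $\msg(w)$ is the address of its unit followed by its color, and has length $\lambda=O(\log s)$. Also give it a uniform key $\kappa(w)\in[\lambda]$. A cell is a pair consisting of an address and a multiset of $r$ colors, so there are $\Theta(s^{k+r})$ cells. Each edge $E$ determines a cell $j(E)$.

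Put $\alpha=1/(100r^2\lambda)$. Put $\zeta=1$ in (a) and $\zeta=s^{-1/2}$ in (b). Each position above $E$ is $1$, independently, with probability
\[
\beta(E)=\frac14+\alpha\sum_{w\in E}\kappa(w)+\alpha^2\sum_{\substack{w,w'\in E\\ w\ne w'}}\msg(w)_{\kappa(w')}+\alpha^3\zeta z_{j(E)} .
\]
The last three terms are at most $1/100$, $\alpha/100$, and $\alpha^2/100$, respectively. Property (M2) holds with $\gamma=2\alpha^3\zeta$: with probability $1/2$ use coin $j(E)$, and otherwise use a coin that does not depend on $z$. This gives the stated capacities.

We decode by averaging one position from each of $h=L\alpha^{-7}$ edges, which are disjoint apart from at most one common letter. Condition on the address and on the key and color of the common letter. If the edges were selected by their keys or colors, condition on those as well. The $h$ bits are then independent, so w.h.p.\ their average is within $\alpha^3/10$ of its mean. We may analyze each selection as though it used the true keys and colors, since w.h.p.\ it does.

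\emph{Keys.} Use fixed edges through $w$. The mean is within $\alpha/50$ of
\[
\tfrac14+\alpha\bigl(\kappa(w)+(r-1)(\lambda+1)/2\bigr),
\]
which determines $\kappa(w)$. By reading the keys of the first $\tO(1)$ letters in each row, we obtain w.h.p.\ at least $2rh$ letters with each key in each row.

\emph{The address.} To read address bit $i$, use disjoint edges all of whose letters have key $i$. Up to known terms and an error of at most $\alpha^3$, the mean is $\alpha^2r(r-1)$ times this bit.

\emph{Colors.} Let $\bar m_i$ be the expected value of bit $i$ of a message in this unit. It is either an address bit or $1/2$, so it is now known. To read $\msg(w)_i$, use edges through $w$ whose other letters have key $i$. Up to known terms and an error of at most $\alpha^3$, the mean is
\[
\alpha^2(r-1)\bigl(\msg(w)_i+\bar m_{\kappa(w)}+(r-2)\bar m_i\bigr).
\]
This determines $\msg(w)_i$. Each decoder so far is deterministic and makes $\tO(1)$ queries.

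\emph{Cells.} Given a multiset of colors, assign $p$ of its colors to each row. Among the first $2rhs$ letters of a row, w.h.p.\ every color occurs between $rh$ and $3rh$ times. Find all occurrences of the required colors by repeated Grover search, using $\tO(\sqrt s)$ queries. By a fixed rule, form $h$ disjoint edges with the required multiset, and read their keys. All terms of their probabilities $\beta(E)$ are now known except the last.

In (a), averaging over these edges reveals the cell. In (b), take just one edge $E$. W.h.p.\ the mean of its first $s^2$ positions is within $\alpha^3\zeta/10$ of $\beta(E)$, and amplitude estimation reveals the cell with $\tO(\sqrt s)$ queries. Together with Lemma~\ref{lem:address}, this proves (M1).
\end{proof}

\subsection{Memories from densities}

\begin{proposition}\label{prop:density}
Suppose a finer block system $\cB$ splits each unit into at least $M$ blocks, each with at least $M$ positions.
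\begin{enumerate}[label=(\alph*),noitemsep]
\item $G$ has a Boolean memory of capacity $\Omega(s^{k+3/2})$.
\item $G$ has a memory over three symbols of capacity $\Omega(s^{k+2})$.
\item Suppose also that there is an equivariant map $\iota$ from $\cB$ to a $G$-set $Y$ with the following property. Every unit contains at least $M/2$ blocks $B$ with distinct images, each of which has a \emph{partner} $B'\ne B$ in $\cB$ with $\iota(B')=\iota(B)$. Then $G$ has a Boolean memory of capacity $\Omega(s^{k+2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t=\lceil\sqrt s\rceil$. Let $D=1$ in (a), and $D=2$ otherwise. In (a) and (b), take $Y=\cB$ and let $\iota$ be the identity. Give each element of $Y$ a uniform color $c\in[t]^D$, with the convention $c_2=1$ when $D=1$. A block $B$ inherits the color of $\iota(B)$. A cell is a pair consisting of an address and a color, so there are $\Theta(s^kt^D)$ cells. Each block determines a cell $j$.

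Let $\lambda\ge1$ be the length of an address. Give each block a uniform role $\rho\in\{0,1,2\}$ and a uniform index $i\in[\lambda]$. Writing $u_i$ for bit $i$ of the address of its unit, put
\[
v_0=\frac{2i+u_i}{2\lambda+2},\qquad v_1=\frac{2c_1+z_j}{2t+2},\qquad v_2=\frac{2c_2}{2t+2}.
\]
Independently, each position of the block holds $1$ with probability $(1+2\rho+v_\rho)/20$. In (b), it holds $2$ with probability $(5+v_2)/20$. Otherwise it holds $0$.

Only blocks of role $1$ depend on $z$. We can generate an entry of such a block by using coin $j$ with probability $1/10$, where $\gamma=1/(4t+4)$, and a distribution independent of $z$ otherwise. So (M2) holds, and the capacity is $\Omega(s^kt^{D+2})$, as claimed.

The three roles give densities in well-separated intervals. W.h.p.\ every index occurs with role $0$ among the first $\lambda L$ blocks of a unit. Reading $\tO(1)$ positions in each of these blocks reveals the address.

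It remains to read the cell with a given color $c^*$ in a given unit. Fix $t^DL$ \emph{candidate} blocks of the unit with distinct images under $\iota$, and in (c) fix a partner for each. A candidate is \emph{usable} if it has role $1$ and, in (c), its partner has role $2$. These events are independent and have probability at least $1/9$. Thus w.h.p.\ every color is carried by $\Theta(L)$ usable candidates. Also w.h.p., in every candidate and partner, the symbol frequencies on the first $s^2$ positions are within $1/(1000t)$ of their probabilities. Fix an input with these properties.

Amplitude estimation now performs the following tasks with error probability $s^{-10}$. It tests usability with $\tO(1)$ queries. It estimates the color of a usable candidate to within $\Delta\ge1$ in the maximum norm with $\tO(t/\Delta)$ queries. It finds the exact color and the bit $z_j$ with $\tO(t)$ queries. When $D=2$, the second coordinate comes from the symbol $2$ in (b), and from the partner in (c).

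Consider the following algorithm. Pick a uniform candidate, and halt if it is not usable. For $\Delta=t,t/2,t/4,\dots$, while $\Delta\ge1$, estimate its color to within $\Delta$ and halt if the estimate is farther than $\Delta$ from $c^*$. Finally, read the exact color and the data bit, and report success if the color is $c^*$.

The probability of surviving the stage with parameter $\Delta$ is $O((\Delta/t)^D)$, and the next stage costs $\tO(t/\Delta)$. Since $D\le2$, the mean square number of queries is
\[
\tO\Bigl(\sum_\Delta(\Delta/t)^D(t/\Delta)^2\Bigr)=\tO(t^{2-D}).
\]
The success probability is $\Omega(t^{-D})$. Conditioned on success, the data bit is correct with probability $1-o(1)$. By Fact~\ref{fct:vt}, we can read the cell with $\tO(t+t^{1-D/2}t^{D/2})=\tO(\sqrt s)$ queries. Together with Lemma~\ref{lem:address}, this proves (M1).
\end{proof}

\subsection{Groups with a small base}\label{sec:base}

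A \emph{base} is a set of positions whose pointwise stabilizer is trivial. The speedup of \cite{BCG20} identifies a hidden permutation by reading names on a base. We replace the names by a single random string of bits.

\begin{proposition}\label{prop:base}
Let $G$ be transitive on $n$ positions, with a base of size $\beta$, where $1\le\beta\le n^{1/4}$ and $n$ is large. Then some function $f$ of bits is symmetric under $G$ and has $\Q(f)=O(\beta^3\log n)$ and $\R(f)=\Omega(n^{3/8})$.
\end{proposition}

\begin{proof}
We have $|G|\le n^\beta$. The support of any $g\ne1$ meets every translate of the base. Averaging over the translates shows that it has size at least $\mu=n/\beta$. It therefore contains at least $\mu/3$ disjoint pairs $\{i,g(i)\}$.

For uniform $z\in\{0,1\}^n$, Hoeffding's inequality shows that $z$ and $z\circ g$ differ in at least $\mu/12$ positions, except with probability $e^{-\mu/24}$. Since $|G|e^{-\mu/24}<1$, we can fix $z$ so that the strings $z\circ g$, for $g\in G$, have pairwise distance at least $\mu/12$.

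Take $F$ from Fact~\ref{fct:forr} with $\eps=1/2$ and $N=\lfloor\mu/48\rfloor$. Let $x^y$ be $z$ with its first $N$ bits replaced by $y$. Then $x^y\circ g$ is within distance $\mu/48$ of $z\circ g$, and at distance at least $3\mu/48$ from every other $z\circ g'$. So we may define $f(x^y\circ g)=F(y)$.

Sampling $O(\beta^2\log|G|)$ positions estimates all these distances well enough to identify $g$. Then $O(1)$ quantum queries compute $F(y)$. Restricting to $g=1$ gives $\R(f)\ge\R(F)=\Omega(n^{3/8})$.
\end{proof}

\begin{corollary}\label{cor:infinite}
If $\cG$ has infinite rank, then $d_2(\cG)=\infty$.
\end{corollary}

\begin{proof}
If the number of orbits or the length of chains is unbounded, then \cite[Section 5.2]{BCG20} gives functions of bits with $\Q(f)=O(1)$ and unbounded $\R(f)$. The second of these constructions builds on \cite{ZKH12,Kim12}.

Otherwise, for every $C$, some factor has degree greater than $C$ and is not a Cameron group of weight at most $C$. Fix $\eps\in(0,1/4)$. It is shown in \cite[Section 5.1]{BCG20}, using \cite{Lie84}, that a primitive group of sufficiently large degree $n$ with no base smaller than $n^\eps$ is a Cameron group of weight $O_\eps(1)$. So there are factors of arbitrarily large degree $n$ with a base smaller than $n^\eps$. Proposition~\ref{prop:base} gives $d_2(\cG)\ge1/(8\eps)$, and $\eps$ is arbitrary.
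\end{proof}

\section{Classification of exponents}\label{sec:classify}

The remaining task is to understand chains that end in two giant factors. Such a group need not be nested: $S_m\times S_m$ acting on a grid is an example. We show that whenever it is not, one of the memories above has full capacity.

\subsection{Groups ending in two giant factors}

In this subsection, $G$ is transitive with a chain as in Section~\ref{sec:lower}, and $M$ is large in terms of $C$. The last two factors are large and have weight one. They occur at the superblocks $S\in\cS$, which consist of $a$ blocks, and at the blocks $B\in\cB$, which consist of $b$ positions. We take the superblocks as units.

The induction in the next proof, which follows the letters fixed along a chain, is of the same kind as the one in \cite[Lemma A.1]{Ami26}.

\begin{lemma}\label{lem:partner}
Either (N2) holds, or the hypothesis of Proposition~\ref{prop:density}(c) holds.
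\end{lemma}

\begin{proof}
Fix a superblock $S$ and a block $B\in\cB_S$.

\emph{A chain of subgroups.} Follow the chain from the top down to $B$. At a small factor, stabilize the next block. At a large factor, first stabilize every row, and then stabilize the letters of the next block one at a time. At the end of each factor, the current subgroup has bounded index in the stabilizer of the current block. Its image in the next large factor therefore contains all the alternating groups of the rows.

We obtain subgroups $G=L_0\ge L_1\ge\dots\ge L_e$ and a constant $C'$, depending only on $C$, with the following properties. We have $e\le C'$. Each step is either \emph{thin}, with $|L_{j-1}:L_j|\le C'$, or \emph{thick}, with $L_{j-1}$ acting on $L_{j-1}/L_j$ as a giant of degree at least $M-C$. Finally, $L_{e-1}\le G_S$ and $L_e=L_{e-1}\cap G_B$ have index at most $C'$ in $G_S$ and $G_B$, and the last step is the giant action on $\cB_S$.

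\emph{The set $Y$.} Let $N_j$ be the kernel of $G$ on $G/L_j$. Let $t$ be least such that $L_{e-1}\cap N_t$ is trivial on $\cB_S$, so that $1\le t\le e$. Put $N=N_{t-1}$ and $J_j=N\cap L_j$. By Lemma~\ref{lem:giant}(a), $J_{e-1}$ is giant on $\cB_S$.

The group $N$ preserves each fiber $\Delta$ of the map $G/L_t\to G/L_{t-1}$, and its kernel on the union of the fibers is $N_t$. By Lemma~\ref{lem:giant}(a,b), the kernel of $J_{e-1}$ on some fiber $\Delta_0$ is trivial on $\cB_S$. Hence $|\Delta_0|!\ge a!/2$, so step $t$ is thick. The normal subgroup $N$ is nontrivial on $\Delta_0$, so it is giant on $\Delta_0$, and by conjugation on every fiber.

Identify fibers that are isomorphic as $N$-sets, using the unique isomorphisms. The result is a $G$-set $Y$ whose parts, which we call \emph{columns}, are permuted by $G$. By Lemma~\ref{lem:giant}(d), the group induced by $N$ on $Y$ contains the product of the alternating groups of the columns. Let $c_0$ be the column of $\Delta_0$.

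\emph{Fixed letters.} We construct sets $\emptyset=F_0\subseteq\dots\subseteq F_e\subseteq Y$ with $|F_j|\le j$ such that $J_j$ fixes $F_j$ pointwise and induces a group containing $\prod_c\Alt(c\setminus F_j)$.

Suppose $F=F_{j-1}$ is given, and put $\Theta=L_{j-1}/L_j$. If step $j$ is thin, or if $J_{j-1}$ is trivial on $\Theta$, then $|J_{j-1}:J_j|\le C'$ and we keep $F$. Otherwise $J_{j-1}$ is giant on $\Theta$. Let $R\le J_j$ be its kernel there. For each column $c$, the image of $R$ on $Y$ either contains the simple normal subgroup $\Alt(c\setminus F)$ or commutes with it. In the second case, $R$ is trivial on $c\setminus F$, and Lemma~\ref{lem:giant}(c) gives $c\setminus F\cong\Theta$ as $J_{j-1}$-sets. This happens for at most one column, since the actions on different columns are not isomorphic.

If it happens for no column, we keep $F$. If it happens for $c$, then $J_j$ is the stabilizer in $J_{j-1}$ of one point of $c\setminus F$, and we add this point to $F$. In each case the required properties persist.

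At the last step, the choice of $\Delta_0$ and Lemma~\ref{lem:giant}(c) give $\cB_S\cong c_0\setminus F_{e-1}$ as $J_{e-1}$-sets. So $F_e=F_{e-1}\cup\{y\}$, where $y$ corresponds to $B$.

\emph{The map $\iota$.} The set $F_{e-1}$ consists exactly of the points of $Y$ whose orbits under $N\cap G_S$ have size at most $C'$. Hence $G_S$ preserves it. Likewise $G_B$ preserves $F_e$, and so $G_B$ fixes $y$. Thus $\iota(gB)=gy$ defines an equivariant map $\cB\to Y$. On $\cB_S$ it is the above bijection onto $c_0\setminus F_{e-1}$.

Suppose some $g\notin G_S$ preserves $c_0$. Then all but at most $e$ blocks of $S$ have partners in $gS$. By transitivity, the hypothesis of Proposition~\ref{prop:density}(c) holds.

Otherwise the stabilizer of $c_0$ is $G_S$, so distinct superblocks have distinct columns. Also $N\le G_S$, so $N$ preserves every superblock. Then $\iota(\cB_S)$ is $N$-invariant and equals $c_0$. Since $N$ induces the product of the alternating groups of the columns, (N2) holds.
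\end{proof}

\begin{proposition}\label{prop:structure}
At least one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $G$ is $M$-nested;
\item the hypothesis of Proposition~\ref{prop:hyper}(a) holds with $r=2$;
\item the hypothesis of Proposition~\ref{prop:density}(c) holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the group induced by $G_S$ on the positions of $S$, and let $H_0$ be its kernel on $\cB_S$. By Lemma~\ref{lem:giant}(a) and conjugation, $H_0$ is either trivial or giant on every block of $S$.

If $H_0$ is trivial, then $H_B$ acts faithfully as a giant on the other $a-1$ blocks. By Lemma~\ref{lem:giant}(c), this action is isomorphic to its action on $B$. The positions of $S$ are then the ordered pairs of distinct blocks. Forgetting the order gives (ii), with one row and $p=2$.

Suppose $H_0$ is giant on every block. Isomorphism of $H_0$-sets is an $H$-invariant equivalence relation on $\cB_S$. By primitivity, the blocks are all isomorphic or pairwise non-isomorphic. If they are all isomorphic, the unique isomorphisms identify them with a single $H$-set $W$, and $S\cong\cB_S\times W$. This gives (ii), with two rows and $p=1$.

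Otherwise, $H$ contains $\prod_{B\in\cB_S}\Alt(B)$ by Lemma~\ref{lem:giant}(d). If (iii) fails, then (N2) holds by Lemma~\ref{lem:partner}, and it remains to prove (N1).

Let $Z$ be the subgroup of $G$ that preserves each block outside $S$. It is normal in $G_S$, and by (N2) it moves every block of $S$. Take $z$ in the image of $Z$ in $H$ with $zB\ne B$. For $\sigma,\sigma'\in\Alt(B)$, this image contains $[[\sigma,z],\sigma']$. As $\sigma$ and $\sigma'$ vary, these elements give all commutators in $\Alt(B)$. So the image contains $\prod_{B\in\cB_S}\Alt(B)$.

The elements of $Z$ that induce this product lie in the kernel $R$ of $G$ on $\cB$. Hence $R$ is giant on every block, and blocks of the same superblock are not isomorphic as $R$-sets. Suppose that $B\in\cB_S$ were isomorphic to a block $B'$ outside $S$. Conjugating by an element $z\in Z$ that moves $B$ would give $zB\cong zB'=B'\cong B$, a contradiction. So all blocks are pairwise non-isomorphic, and Lemma~\ref{lem:giant}(d) gives (N1).
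\end{proof}

\subsection{The exponents}

\begin{theorem}\label{thm:all}
Let $\cG$ be a family of permutation groups of rank $K$. Then $d_q(\cG)=2K$ for every $q\ge3$. If $K\in\{0,1,\infty\}$, then $d_2(\cG)=2K$. In all other cases, $2K-1\le d_2(\cG)\le2K$.
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:amidi}, and the case $K=\infty$ is Corollary~\ref{cor:infinite}. If $K=1$, the degrees are unbounded, and the OR function gives $d_2\ge2$. Now let $2\le K<\infty$.

For $M\ge M_0$, choose a member of $\cG$ with a chain of $M$-rank $K$, and restrict it to the orbit of this chain. No factor has width in $[M_0,M)$, since otherwise the $M_0$-rank would exceed $K$. So every factor is small or large, for a constant $C$ that depends only on $\cG$. Let $s$ be the largest power of two with $s^3\le M$. Let $P$ be the lowest large factor. If $P$ has weight one, let $P'$ be the next large factor above it.
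\begin{enumerate}[label=Case \arabic*.,leftmargin=*]
\item \emph{$P$ has weight at least $2$.} Take as units the blocks at which $P$ occurs. Proposition~\ref{prop:hyper}(a) gives a Boolean memory of capacity $\Omega(s^K)$.
\item \emph{$P$ has weight $1$ and $P'$ has weight at least $2$.} Take as units the blocks at which $P'$ occurs. Every edge has at least $M$ preimages, so Proposition~\ref{prop:hyper}(b) gives a Boolean memory of capacity $\Omega(s^K)$.
\item \emph{Both have weight $1$.} Take as units the blocks at which $P'$ occurs, so that $k=K-2$. Let $\cB$ consist of the blocks at which $P$ occurs. Proposition~\ref{prop:density} gives capacity $\Omega(s^{K-1/2})$ over two symbols and $\Omega(s^K)$ over three.
\end{enumerate}
Let $M\to\infty$ and apply Lemma~\ref{lem:memory}.
\end{proof}

\begin{theorem}\label{thm:transitive}
Let $\cG$ be a family of transitive groups of finite rank $K$. If $\cG$ is nested, then $d_2(\cG)=2K-1$. Otherwise, $d_2(\cG)=2K$.
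\end{theorem}

\begin{proof}
For nested families, combine Theorems~\ref{thm:upper} and~\ref{thm:all}. Suppose $\cG$ is not nested. By Theorem~\ref{thm:all} we may assume $K\ge2$. For arbitrarily large $M$, some member $G$ has a chain of $M$-rank $K$ and is not $M$-nested. Use these groups in the previous proof, passing to a subsequence on which the same case occurs. Cases 1 and 2 give $d_2\ge2K$. In Case 3 there are three possibilities, and we again pass to a subsequence.

First, there may be a small factor below $P$. Then the last block system before the singletons has parts of size between $2$ and $C$. The action on these parts still has a chain of $M$-rank $K$, so it admits the three-symbol functions constructed above. Represent each symbol $0,1,2$ by the strings of that weight on a part. This gives functions of bits that are symmetric under $G$. The quantum complexity grows by at most a constant factor, and the randomized complexity does not decrease. Hence $d_2\ge2K$.

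Second, there may be a small factor between $P'$ and $P$. Then each child of a unit contains at least two members of $\cB$. Let $\iota$ send each member of $\cB$ to the child containing it. Proposition~\ref{prop:density}(c) gives Boolean capacity $\Omega(s^K)$.

Third, $P'$ and $P$ may be the last two factors. Since $G$ is not $M$-nested, conclusion (ii) or (iii) of Proposition~\ref{prop:structure} holds. Each gives Boolean capacity $\Omega(s^K)$. In the last two situations, Lemma~\ref{lem:memory} gives $d_2\ge2K$.
\end{proof}

\begin{corollary}
For $k\ge2$, the family of $k$-fold wreath products $S_m\wr\dots\wr S_m$ in imprimitive action has $d_2=2k-1$ and $d_3=2k$.
\end{corollary}

\begin{proof}
These groups act on the leaves of an $m$-ary tree of depth $k$, and their only block systems are the levels of the tree. So the family has rank $k$. The members with $m\ge M$ are $M$-nested.
\end{proof}

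\section{Open problems}\label{sec:open}

For intransitive groups, nestedness cannot be checked one orbit at a time. If a nested group acts identically on two copies of its domain, then a pair of bits serves as one of four symbols, and the Boolean exponent rises to $2K$.

\begin{open}
Which families of intransitive groups have Boolean exponent $2K-1$? Is the Boolean exponent of every family of finite rank an integer?
\end{open}

We have determined exponents rather than exact growth rates. The simulation loses logarithmic factors, and the separations lose an arbitrarily small power.

\begin{open}
Does every function of bits that is symmetric under $S_m\wr S_m$ satisfy $\R(f)=O(\Q(f)^3)$? Is there such a function with $\R(f)=\Omega(\Q(f)^3)$?
\end{open}

\end{document}
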